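\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\TP}{\mathrm{TP}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\scro}{\mathcal{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\widetilde{\mathbf{M}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bG}{\bm{\Gamma}}
\newcommand{\x}{\mathbf{x}}

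\title{Coefficientwise Hankel-total positivity of row-generating
polynomials from a block factorization of production matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Production matrices are a rich source of Hankel-totally positive
sequences. Zhu proved that a generalized $m$-Jacobi--Rogers triangle
has coefficientwise Hankel-totally positive row-generating
polynomials when its production matrix is a product of matrices from
five explicit families. We give a short, self-contained proof of this
theorem, for every order of total positivity and over every partially
ordered commutative ring.

Four of the families are instances of one first-order differential
operator, whose form is preserved by translation. Its matrix is a
product of three block-diagonal matrices with blocks of size at most
two, so its total positivity comes down to a single $2\times2$
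determinant. The fifth family commutes with translation. No criterion
or comparison theorem for tridiagonal matrices is needed. The same
operators give a quick derivation of Zhu's criterion for exponential
Riordan arrays.
\bigskip\\
{\sl \textbf{MSC}:}\quad 05A20; 05A15; 15B48; 15A23
\bigskip\\
{\sl \textbf{Keywords}:}\quad Total positivity; Hankel-total
positivity; Production matrices; Jacobi--Rogers polynomials;
Differential operators; Exponential Riordan arrays
\end{abstract}

\tableofcontents

\section{Introduction}

P\'etr\'eolle, Sokal and Zhu \cite{PSZ} showed that a totally positive
production matrix generates a triangle whose zeroth column is
Hankel-totally positive. To reach the row-generating polynomials one
conjugates the production matrix by the binomial matrix, as in
\cite{PS,Sok,ZhuERA}. Zhu \cite{Zhu} exhibited five families of
matrices that stay totally positive under this conjugation. He deduced
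a general criterion \cite[Theorem 4.1]{Zhu}, with applications to rook,
Laguerre, Eulerian and many other polynomials. Our purpose is to
simplify the proof of that criterion, which is Theorem~\ref{thm:main}
below.

The work in \cite{Zhu} lies in the four families that are tridiagonal.
Their conjugates are found from identities for binomial coefficients.
Their total positivity is obtained by passing through auxiliary
matrices with three results of \cite{Zhu21}: a rule for redistributing
the off-diagonal entries, a diagonal-dominance criterion and a
perturbation theorem. This approach rests on the reduction of
tridiagonal minors to contiguous principal minors, as do the later
treatments of tridiagonal matrices in \cite[Section 2]{DDPS} and
\cite{Zeng}. The planar networks of Pan and Zeng \cite{PZ} and of Li,
Li, Yang and Zhang \cite{LLYZ} avoid that reduction, but Zhu's
seven-parameter family satisfies none of the five sufficient conditions
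treated there.

We replace all of this by Proposition~\ref{prop:first}. It handles the
four families together, using one factorization and one $2\times2$
determinant. The other steps are known, and we prove them too, so that
the only outside result used is the Cauchy--Binet formula.

Subsections~\ref{sub:tp} and~\ref{sub:tri} fix the terminology.
Section~\ref{sec:prod} recalls the method of production matrices.
Section~\ref{sec:binom} contains the new argument, and
Section~\ref{sec:main} states and proves the theorem.
Section~\ref{sec:era} applies it to exponential Riordan arrays.

\subsection{Total positivity over ordered rings}\label{sub:tp}

A \emph{partially ordered commutative ring} is a commutative ring $R$
with a set of \emph{nonnegative} elements that contains $0$ and $1$, is
closed under sums and products, and contains no nonzero element
together with its negative. Polynomial rings over $R$ always carry the
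coefficientwise order.

Fix $1\le r\le\infty$. A matrix over $R$ is \emph{totally positive of
order $r$}, written $\TP_r$, if its minors of size at most $r$ are
nonnegative. We write $\TP$ for $\TP_\infty$. A sequence
$(a_n)_{n\ge0}$ is \emph{Hankel-$\TP_r$} if $[a_{i+j}]_{i,j\ge0}$ is
$\TP_r$. A series $f(t)=\sum_{n\ge0}f_nt^n$ is a \emph{P\'olya
frequency ogf of order $r$} if $[f_{n-k}]_{n,k\ge0}$ is $\TP_r$, where
$f_j=0$ for $j<0$.

Rows and columns are indexed from $0$. Every matrix that we multiply
has finitely many nonzero entries in each row, so products are defined
and associative. We use two elementary facts.
\begin{itemize}
\item[(P)] \emph{A product of $\TP_r$ matrices is $\TP_r$.} This is the
Cauchy--Binet formula.
\item[(S)] \emph{A direct sum of finite, possibly rectangular, $\TP$
blocks is $\TP$.} Indeed, a square submatrix is a direct sum of
submatrices of the blocks. Its determinant is the product of their
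determinants if they are all square, and is zero otherwise.
\end{itemize}

\subsection{The generalized $m$-Jacobi--Rogers triangle}\label{sub:tri}

Let $1\le m\le\infty$. Consider lattice paths that never go below the
horizontal axis and have steps $(1,-\ell)$ with $-1\le\ell\le m$. Give
such a step the weight $\beta_i^{(\ell)}$ when it starts at height $i$,
and give a path the product of the weights of its steps. Let $J_{n,k}$
be the total weight of the paths from $(0,0)$ to $(n,k)$. Then
$\bJ^{(m)}=[J_{n,k}]_{n,k\ge0}$ is the \emph{generalized
$m$-Jacobi--Rogers triangle} of \cite{Zhu}, and
$J_n(q)=\sum_kJ_{n,k}q^k$ are its \emph{row-generating polynomials}.

Let $P^{(m)}(\bm\beta)$ be the matrix whose $(i,j)$ entry is
$\beta_i^{(i-j)}$ for $i-m\le j\le i+1$, and zero otherwise. Expanding
a matrix power as a sum over paths gives
\begin{equation}\label{eq:paths}
J_{n,k}=\bigl(P^{(m)}(\bm\beta)^n\bigr)_{0k}.
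\end{equation}

\section{Total positivity of output matrices}\label{sec:prod}

The \emph{output matrix} of a \emph{production matrix} $\bQ$ is
$\scro(\bQ)=[(\bQ^n)_{0k}]_{n,k\ge0}$. The following theorem and its
proof are standard; see \cite{PSZ,Sok} and, for the underlying
iteration, Karlin \cite[Section 3.6]{Kar}. Put
$\varepsilon=(1,0,0,\ldots)$.

\begin{thm}\label{thm:output}
If $\bQ$ is $\TP_r$, then $\scro(\bQ)$ is $\TP_r$ and its zeroth column
is Hankel-$\TP_r$.
\end{thm}

\begin{proof}
Adjoining $\varepsilon$ as a first row, or $\varepsilon^\tr$ as a first
column, preserves $\TP_r$, because each new minor is $0$, $1$ or an old
minor of smaller size. Let $\bX_N$ have rows
$\varepsilon,\varepsilon\bQ,\ldots,\varepsilon\bQ^N$, and let $\bY_N$
have columns
$\varepsilon^\tr,\bQ\varepsilon^\tr,\ldots,\bQ^N\varepsilon^\tr$. Then
\[
\bX_{N+1}=\begin{bmatrix}\varepsilon\\ \bX_N\bQ\end{bmatrix},
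\qquad
\bY_{N+1}=\begin{bmatrix}\varepsilon^\tr&\bQ\bY_N\end{bmatrix},
\]
so all $\bX_N$ and $\bY_N$ are $\TP_r$ by (P) and induction. Now
$\bX_N$ consists of the first $N+1$ rows of $\scro(\bQ)$, and
$\bX_N\bY_N=[(\bQ^{i+j})_{00}]_{0\le i,j\le N}$.
\end{proof}

Let $\bB_q=[\binom nkq^{n-k}]_{n,k\ge0}$ be the binomial matrix.

\begin{definition}[\cite{Zhu}]
A matrix $\bP$ over $R$ is \emph{binomial-$\TP_r$} if
$\bB_q^{-1}\bP\bB_q$ is $\TP_r$ over $R[q]$.
\end{definition}

The next statement is \cite[Theorems 2.4 and 2.5]{Zhu}.

\begin{cor}\label{cor:rows}
Let $\bP$ be a product of binomial-$\TP_r$ matrices over $R$. Then,
over $R[q]$,
\begin{itemize}
\item[\rm(i)] $\scro(\bP)\bB_q$ is $\TP_r$;
\item[\rm(ii)] the row-generating polynomials of $\scro(\bP)$ form a
Hankel-$\TP_r$ sequence.
\end{itemize}
\end{cor}

\begin{proof}
The matrix $\bQ=\bB_q^{-1}\bP\bB_q$ is the product of the conjugates of
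the factors, so it is $\TP_r$ by (P). From
$\varepsilon\bB_q^{-1}=\varepsilon$ we get
$\varepsilon\bQ^n=\varepsilon\bP^n\bB_q$. Hence
$\scro(\bQ)=\scro(\bP)\bB_q$, and the zeroth column of this matrix has
entries $\sum_k(\bP^n)_{0k}q^k$. Apply Theorem~\ref{thm:output}.
\end{proof}

\section{Binomial-total positivity from differential
operators}\label{sec:binom}

For a linear operator $T$ on polynomials in $z$, define the matrix
$[T]$ by
\[
Tz^n=\sum_k[T]_{nk}\,z^k,\qquad\text{so that}\qquad[T'T]=[T][T'].
\]
Write $D=d/dz$. The translation $\tau\colon p(z)\mapsto p(z+q)$ has
matrix $\bB_q$, and therefore
\begin{equation}\label{eq:shift}
\bB_q^{-1}[T]\bB_q=[\tau T\tau^{-1}],\qquad
\tau z\tau^{-1}=z+q,\qquad \tau D\tau^{-1}=D.
\end{equation}
In words, \emph{conjugation by $\bB_q$ replaces $z$ by $z+q$}. This
dictionary is familiar from the umbral calculus \cite{Rom}.

For $g=g_0+g_1z$ and $h=h_0+h_1z$, the Wronskian
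$W(g,h)=gh'-g'h=g_0h_1-g_1h_0$ is a constant.

\begin{prop}\label{prop:first}
Let $g=g_0+g_1z$, $h=h_0+h_1z$ and
\begin{equation}\label{eq:T}
T=\delta+g(z)\,(\alpha+\gamma zD)+h(z)\,D,
\end{equation}
where $\alpha,\gamma,\delta,g_0,g_1,h_0,h_1$ and $W(g,h)$ are
nonnegative elements of a partially ordered commutative ring $R$. Then
\begin{itemize}
\item[\rm(i)] $[T]$ is $\TP$;
\item[\rm(ii)] $[T]$ is binomial-$\TP$.
\end{itemize}
\end{prop}

\begin{proof}
(i) We have
\begin{equation}\label{eq:Tzn}
Tz^n=\bigl(\delta+(\alpha+\gamma n)\,g(z)\bigr)z^n+n\,h(z)\,z^{n-1}.
\end{equation}
So $[T]$ is the sum, over $n\ge0$, of the overlapping blocks
\[
\bC_n=\begin{bmatrix}
\delta+(\alpha+\gamma n)g_0&(\alpha+\gamma n)g_1\\
(n+1)h_0&(n+1)h_1
\end{bmatrix},
\]
with $\bC_n$ placed in rows and columns $n,n+1$. Equivalently,
\begin{equation}\label{eq:factor}
[T]=\bE\,(\bC_0\oplus\bC_1\oplus\cdots)\,\bE^\tr,\qquad
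\bE=[\,1\,]\oplus[\,1\;\;1\,]\oplus[\,1\;\;1\,]\oplus\cdots,
\end{equation}
since columns $2n$ and $2n+1$ of $\bE$ are the unit vectors with
indices $n$ and $n+1$. Each $\bC_n$ has nonnegative entries, and
\[
\det\bC_n=(n+1)\bigl(\delta h_1+(\alpha+\gamma n)\,W(g,h)\bigr)\ge0.
\]
The three factors in \eqref{eq:factor} are thus $\TP$ by (S), and $[T]$
is $\TP$ by (P).

(ii) Put $\tilde g=g(z+q)$ and $\tilde h=h(z+q)$. By \eqref{eq:shift},
\[
\tau T\tau^{-1}=\delta+\tilde g\,(\alpha+\gamma zD)
+(\tilde h+\gamma q\,\tilde g)\,D.
\]
This has the form \eqref{eq:T} with nonnegative coefficients in $R[q]$,
and
\[
W(\tilde g,\tilde h+\gamma q\,\tilde g)=W(\tilde g,\tilde h)=W(g,h).
\]
Apply (i) over $R[q]$.
\end{proof}

\begin{rem}
Sums of overlapping $2\times2$ blocks are classical for real positive
semidefinite Jacobi matrices, where they correspond to Wall's chain
sequences \cite{Wall}. The factorization \eqref{eq:factor} is also in
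the spirit of the networks in \cite{PZ,LLYZ}. The point here is that
the operator \eqref{eq:T} supplies the blocks with no division, and
that their determinants are controlled by a translation invariant.
\end{rem}

The first four families of \cite{Zhu} are the tridiagonal matrices with
the following entries in row $n$.
{\small
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c|c}
&(n,n-1)&(n,n)&(n,n+1)\\ \hline
\bL(a,b,c)&cn&b+an&0\\
\bU(a,b,u,v)&0&b+an&v+un\\
\bJ(a,b,u,v,\lambda)&\lambda(a+\lambda u)n&b+\lambda v+(a+2\lambda u)n&v+un\\
\bM(a,b,c,d,e,\mu,\nu)&((\mu+\nu)c+\nu e)n&d+(\mu+\nu)(a+bn)+(c+e)n&a+bn
\end{array}
\]}

\begin{cor}\label{cor:four}
For nonnegative values of their parameters, $\bL$, $\bU$, $\bJ$ and
$\bM$ are binomial-$\TP$.
\end{cor}

\begin{proof}
By \eqref{eq:Tzn}, they are the matrices of the operators
\begin{align*}
\bL:&\quad b+(c+az)D,\\
\bU:&\quad b+z\,(v+uzD)+azD,\\
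\bJ:&\quad b+(z+\lambda)(v+uzD)+(a+\lambda u)(z+\lambda)D,\\
\bM:&\quad d+(z+\mu+\nu)(a+bzD)+\bigl((c+e)z+(\mu+\nu)c+\nu e\bigr)D.
\end{align*}
All have the form \eqref{eq:T}, with $g=0$ in the first. The Wronskians
are $0$, $0$, $0$ and $\mu e$.
\end{proof}

The fifth family consists of the lower-triangular matrices
\[
\bG_f=\Bigl[\frac{n!}{k!}\,f_{n-k}\Bigr]_{n,k\ge0},\qquad
f(t)=\sum_{n\ge0}f_nt^n\in R[[t]],
\]
denoted by $\bG^{(\Lambda,f(t))}$ in \cite{Zhu}. The following is
\cite[Proposition 3.6]{Zhu}. The factorials are handled as in
\cite{PS}, without any division in $R$.

\begin{prop}\label{prop:toeplitz}
If $f$ is a P\'olya frequency ogf of order $r$, then $\bG_f$ is
binomial-$\TP_r$.
\end{prop}

\begin{proof}
Since $\bG_f=[f(D)]$, we have $\bB_q^{-1}\bG_f\bB_q=\bG_f$ by
\eqref{eq:shift}. Take a minor of $\bG_f$ with rows $n_1<\cdots<n_s$
and columns $k_1<\cdots<k_s$, where $s\le r$. It vanishes unless some
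permutation $\sigma$ has $n_i\ge k_{\sigma(i)}$ for all $i$. In that
case $N=\prod_in_i!/\prod_ik_i!$ is a positive integer, and term by
term the minor equals $N\det[f_{n_i-k_j}]_{i,j}\ge0$.
\end{proof}

\section{Hankel-total positivity for generalized $m$-Jacobi--Rogers
triangles}\label{sec:main}

We can now prove Zhu's criterion \cite[Theorem 4.1]{Zhu}.

\begin{thm}\label{thm:main}
Let $R$ be a partially ordered commutative ring, and let
$1\le m,r\le\infty$. Suppose that $P^{(m)}(\bm\beta)$ is a product, in
any order, of matrices of the types $\bL$, $\bU$, $\bJ$, $\bM$ and
$\bG_f$. Here each factor has its own parameters, the parameters of the
first four types are indeterminates, collectively denoted by $\x$, and
each $f\in R[[t]]$ is a P\'olya frequency ogf of order $r$. Then, in
$R[\x,q]$ with the coefficientwise order,
\begin{itemize}
\item[\rm(i)] the binomial row-generating matrix $\bJ^{(m)}\bB_q$ is
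totally positive of order $r$;
\item[\rm(ii)] the sequence $(J_n(q))_{n\ge0}$ is Hankel-totally
positive of order $r$.
\end{itemize}
\end{thm}

\begin{proof}
Every factor is binomial-$\TP_r$ over $R[\x]$, by
Corollary~\ref{cor:four} and Proposition~\ref{prop:toeplitz}. By
\eqref{eq:paths}, $\bJ^{(m)}=\scro(P^{(m)}(\bm\beta))$. Apply
Corollary~\ref{cor:rows}.
\end{proof}

\begin{rem}\label{rem:general}
The proof never uses that the product is lower-Hessenberg. It also
allows the parameters to be arbitrary nonnegative elements of the ring,
and it allows any matrix from Proposition~\ref{prop:first} as a factor.
\end{rem}

\section{Hankel-total positivity for exponential Riordan
arrays}\label{sec:era}

Zhu's criterion for exponential Riordan arrays \cite[Theorem 6.3]{Zhu}
follows once the production matrix is factored. In \cite{Zhu} this is
done through the $A$- and $Z$-sequences of the array. With operators it
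takes one line. We assume $\mathbb{Q}\subseteq R$, so that exponential
generating functions are defined.

\begin{thm}\label{thm:era}
Let $\varphi,\phi\in R[[t]]$ be P\'olya frequency ogfs of order $r$.
Let $f(t)$ satisfy $f(0)=0$ and $f'=\varphi(f)\phi(f)$, and put
\[
G=\varphi(f(t))\exp\bigl((z+\lambda)f(t)\bigr)
=\sum_{n\ge0}A_n(z)\frac{t^n}{n!}.
\]
Then
\begin{itemize}
\item[\rm(i)] the coefficient matrix $\bA$ of the polynomials $A_n(z)$,
which is the exponential Riordan array $(\varphi(f)\exp(\lambda f),f)$,
is $\TP_r$ over $R[\lambda]$;
\item[\rm(ii)] $(A_n(q))_{n\ge0}$ and $(q^nA_n(1/q))_{n\ge0}$ are
Hankel-$\TP_r$ over $R[\lambda,q]$;
\item[\rm(iii)] with $V_n(\lambda)=A_n(0)$, the sequences
$(V_n(\lambda))_{n\ge0}$ and $(\lambda^nV_n(1/\lambda))_{n\ge0}$ are
Hankel-$\TP_r$ over $R[\lambda]$;
\item[\rm(iv)] the sequence of derivatives $(f^{(n+1)}(0))_{n\ge0}$ is
Hankel-$\TP_r$ over $R$.
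\end{itemize}
\end{thm}

\begin{proof}
Put $F=\exp((z+\lambda)f(t))$. Since $DF=fF$, we have
$\psi(D)F=\psi(f)F$ for every power series $\psi$. In particular
$G=\varphi(D)F$. For $T=\varphi(D)\,(z+\lambda)\,\phi(D)$ it follows
that
\[
TG=\varphi(D)\bigl((z+\lambda)f'F\bigr)=\varphi(D)\,\partial_tF
=\partial_tG.
\]
Hence $A_n=\varphi(0)\,T^n1$. That is, $\bA=\varphi(0)\,\scro([T])$,
where $\varphi(0)\ge0$ and
$[T]=\bG_\phi\,\bU(0,\lambda,0,1)\,\bG_\varphi$. Theorem~\ref{thm:main}
and Remark~\ref{rem:general} give the first half of (ii), and they give
(i) on setting $q=0$.

A Hankel minor of $(q^nA_n(1/q))$ is a power of $q$ times the
corresponding minor of $(A_n(1/q))$, so its coefficients are
nonnegative too. This completes (ii). As $A_n(q)=V_n(q+\lambda)$, part
(iii) is the case $\lambda=0$ of (ii). Finally, $\varphi\phi$ is a
P\'olya frequency ogf of order $r$ by (P). Replacing $(\varphi,\phi)$
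by $(\varphi\phi,1)$ and setting $z=\lambda=0$ turns $G$ into $f'$,
which gives (iv).
\end{proof}

\end{document}
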